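\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\bf {\large{Anti-BRST Symmetry of the Kato-Ogawa String:\\ One Lagrangian, One Fock Space}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:}
The BRST and anti-BRST transformations of the Kato-Ogawa string have been realized on two different conformal-gauge Lagrangians, one for each symmetry. We show that the BRST invariant one does not respect the anti-BRST transformations. We then construct a single local Lagrangian that respects both, and that becomes the Kato-Ogawa Lagrangian after an invertible redefinition of the antighost. The two quantum charges form an Sp(2) doublet on the ordinary string Fock space, with its ghost zero modes and with no extra oscillators. Each of the conditions $Q^2=0$, $\{Q,\bar Q\}=0$ and $\bar Q^2=0$ is by itself equivalent to $D=26$ and $\alpha_0=1$, and the Curci-Ferrari (CF) type restriction holds as an operator identity. Finally, we prove that the anti-BRST charges whose parameter is linear in the antighost correspond one-to-one to solutions of the classical Yang-Baxter equation on the Witt algebra. We find all homogeneous and all invertible solutions. A Hermitian charge exists, but no non-zero charge is local in the antighost or commutes with the Hamiltonian.

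\newpage

\section{Introduction}

The Becchi-Rouet-Stora-Tyutin (BRST) symmetry of a gauge-fixed theory often has a partner, the anti-BRST symmetry, whose parameter is the antighost \cite{CF}. The two anticommute once the auxiliary fields obey a Curci-Ferrari (CF) type restriction, and the superfield approach explains them as translations along two Grassmannian directions \cite{BT}. In Landau-gauge Yang-Mills theory they are symmetries of one Lagrangian, and their charges act on one space of states.

The bosonic string is less well understood in this respect. Kato and Ogawa \cite{KO} quantized it in the conformal gauge and showed that the BRST charge is nilpotent only in dimension $D=26$ with intercept $\alpha_0=1$. Malik \cite{Malik} gave the anti-BRST transformations and the CF-type restrictions of this model. Tripathi, Rao and Malik \cite{TRM} derived them from superfields (see \cite{Review} for a review). These works use two Lagrangian densities, ${\cal L}_b$ and ${\cal L}_{ab}$, one for each symmetry. The derivation of $D=26$ and $\alpha_0=1$ from the anti-BRST charge is anticipated in \cite{Malik} and posed as a problem in \cite{TRM}. Since ${\cal L}_{ab}$ is a relabelled copy of ${\cal L}_b$, quantizing it would repeat the calculation of \cite{KO} in a second Fock space. This would leave the anticommutator of the two charges undefined.

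Two other lines of work come close. The general Sp(2)-symmetric schemes \cite{Sp2}, and their string version \cite{BSZ}, place both charges on one space by enlarging the ghost sector. Siegel and Zwiebach \cite{SZ} found an SU(1,1) symmetry of the ordinary string ghosts (see also \cite{FGZ}), but it acts on the non-zero modes only. The anti-BRST operator obtained from it is nilpotent on the states annihilated by $b_0$ and by the Hamiltonian, and not on the full Fock space (see Sec.~5). Anti-BRST operators in the minimal ghost sector of general constrained systems are discussed in \cite{BB}.

Our aim is to realize both symmetries in the Kato-Ogawa theory itself. We obtain three results.
\begin{itemize}
\item[(A)] For every odd integer $k$ there is a local action that is invariant under both sets of transformations of \cite{TRM}. An invertible change of variables turns it into the Kato-Ogawa action.
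\item[(B)] The full Kato-Ogawa Fock space carries an Sp(2) doublet $(Q,\bar Q)$, where $Q$ is the usual BRST charge. Each of $Q^2$, $\{Q,\bar Q\}$ and $\bar Q^2$ vanishes if and only if $D=26$ and $\alpha_0=1$. The two cohomologies are then isomorphic.
\item[(C)] The anti-BRST charges, as defined in Sec.~5, correspond one-to-one to the antisymmetric solutions of the classical Yang-Baxter equation on the Witt algebra. The invertible solutions give exactly the charges of (B).
\end{itemize}

Two observations motivate the construction. First, the parameter of an anti-BRST diffeomorphism is a vector field, whereas the antighost of the conformal gauge is a quadratic differential. A differential operator is the natural link between them. Second, this operator can be made invertible by pairing the mode $m$ with the mode $k-m$. When $k$ is odd, no mode is left unpaired.

Sec.~2 recalls the transformations and shows why ${\cal L}_b$ has to be modified. Secs.~3, 4 and 5 prove (A), (B) and (C), respectively. Sec.~6 contains our conclusions.

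\section{Preliminary: (Anti-)BRST Symmetries}

The classical action is $S_0=\int d\tau\int_0^\pi d\sigma\,{\cal L}_0$, where \cite{KO,TRM}
\begin{equation}
{\cal L}_0=-\frac{1}{2\kappa}\,\tilde g^{mn}\partial_mX^\mu\partial_nX_\mu+E\,(\det\tilde g+1),\qquad
\tilde g^{mn}=\begin{pmatrix}A_1+A_2&A_0\\ A_0&A_1-A_2\end{pmatrix}.
\end{equation}
We work in the region $\tilde g^{00}>0$, $\det\tilde g<0$, which contains the flat metric $A_0=A_1=0$, $A_2=1$. With $C\cdot\partial=C^m\partial_m$, the BRST transformations are
\begin{eqnarray}
&&s_bX^\mu=C\cdot\partial X^\mu,\qquad s_bE=\partial_a(C^aE),\qquad s_bC^a=C\cdot\partial C^a,\nonumber\\
&&s_b\tilde g^{mn}=\partial_a(C^a\tilde g^{mn})-(\partial_aC^m)\tilde g^{an}-(\partial_aC^n)\tilde g^{ma},\nonumber\\
&&s_b\bar C^a=iB^a,\qquad s_bB^a=0,\qquad s_b\bar B^a=C\cdot\partial\bar B^a-\bar B\cdot\partial C^a.\label{sb}
\end{eqnarray}
The anti-BRST transformations $s_{ab}$ follow by the exchange $(C,B)\leftrightarrow(\bar C,\bar B)$. We use the CF-type restrictions
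\begin{equation}
i\,(B^a+\bar B^a)=C\cdot\partial\bar C^a+\bar C\cdot\partial C^a\label{CFr}
\end{equation}
to eliminate $\bar B^a$. We take from \cite{Malik,TRM} that $S_0$ is invariant under both transformations and that, once (\ref{CFr}) is imposed,
\begin{equation}
s_b^2=s_{ab}^2=\{s_b,s_{ab}\}=0.\label{alg}
\end{equation}

The open-string boundary conditions are imposed by the usual reflection. All fields extend to smooth $2\pi$-periodic functions of $\sigma$. The fields $A_0$, $C^1$, $\bar C^1$, $B^1$, $\bar B^1$ are odd in $\sigma$ and the others are even. Both transformations preserve these conditions. Total $\tau$-derivatives are dropped from actions.

The Kato-Ogawa action is
\begin{equation}
S_{KO}=S_0-i\int d\tau\int_0^\pi d\sigma\;s_b\,(\chi_0A_0+\chi_1A_1),\label{KOa}
\end{equation}
where the antighost $\chi_0$ is odd in $\sigma$, $\chi_1$ is even, $s_b\chi_j=iN_j$ and $s_bN_j=0$. The density ${\cal L}_b$ of \cite{Malik,TRM} results from identifying $\chi_j$ with the components of $\bar C$.

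No identification $\chi_j=M_{ja}\bar C^a$ with a constant matrix $M\ne0$ makes (\ref{KOa}) anti-BRST invariant. To see this, use (\ref{alg}) to write $s_{ab}S_{KO}=i\int s_bs_{ab}(\chi_jA_j)$. Evaluate this at $C=0$ and the flat metric, with $\bar C$ and $B$ supported away from the boundary. There $s_b$ acts only through $\bar C\to iB$, while
\[
s_{ab}A_0=\partial_1\bar C^0-\partial_0\bar C^1,\qquad s_{ab}A_1=\partial_1\bar C^1-\partial_0\bar C^0 .
\]
One integration by parts gives
\begin{equation}
s_{ab}S_{KO}=-\int d^2\xi\;B^a\,(V^m_{ab}+V^m_{ba})\,\partial_m\bar C^b,
\end{equation}
with $V^0_{ab}=M_{0a}\delta_{b1}+M_{1a}\delta_{b0}$ and $V^1_{ab}=-M_{ba}$. Invariance requires both $V^m$ to be antisymmetric. Then $M$ is antisymmetric and $M_{10}=V^0_{00}=0$, so $M=0$.

Two remarks are in order. First, the CF-type restrictions have already been used here, so they cannot cure the problem. Second, nothing above contradicts the separate invariances of ${\cal L}_b$ and ${\cal L}_{ab}$ proved in \cite{Malik,TRM}. It is the relation between $\chi_j$ and $\bar C^a$ that has to change.

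\section{A Single Invariant Lagrangian: Superfield Approach}

In this section we prove (A). We use a Lorentzian version of the Beltrami variables \cite{Bel}. A dot and a prime denote $\partial_\tau$ and $\partial_\sigma$. The covector $d\sigma+\lambda\,d\tau$ is null when $\lambda$ equals
\begin{equation}
\lambda_\pm=\frac{-A_0\pm\sqrt{-\det\tilde g}}{\tilde g^{00}},\qquad \lambda_-(\sigma)=-\lambda_+(-\sigma).
\end{equation}
On the circle $-\pi\le\sigma\le\pi$ we define
\begin{equation}
\lambda=\lambda_+,\qquad \mu=\lambda-1,\qquad \gamma=C^1+\lambda C^0,\qquad \bar\gamma=\bar C^1+\lambda\bar C^0 .
\end{equation}
With $h=\tilde g^{00}/2$, the sum and product of the two roots give
\begin{equation}
A_0=-h\,(\lambda_++\lambda_-),\qquad A_1=h\,(1+\lambda_+\lambda_-).\label{A01}
\end{equation}
In particular, $\mu=0$ on the circle is the conformal gauge $A_0=A_1=0$.

The Lie derivative of $d\sigma+\lambda\,d\tau$ along $C$ is $(\gamma'-\lambda'C^0)\,d\sigma+(\dot\gamma+\lambda'C^1)\,d\tau$. Since $s_b\tilde g$ is a Lie derivative, this must equal $(s_b\lambda)\,d\tau$ plus a multiple of $d\sigma+\lambda\,d\tau$. Hence
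\begin{equation}
s_b\lambda=\dot\gamma-\lambda\gamma'+\lambda'\gamma,\qquad
s_{ab}\lambda=\dot{\bar\gamma}-\lambda\bar\gamma'+\lambda'\bar\gamma.\label{slam}
\end{equation}
It follows that $s_b\gamma=C\cdot\partial\gamma+(s_b\lambda-C\cdot\partial\lambda)\,C^0=\gamma\gamma'$. By (\ref{CFr}), the same calculation applies to $s_b+t\,s_{ab}$ with the ghost $C+t\bar C$, for any number $t$. Comparing powers of $t$, we get
\begin{equation}
s_b\gamma=\gamma\gamma',\qquad s_b\bar\gamma+s_{ab}\gamma=\gamma\bar\gamma'+\bar\gamma\gamma',\qquad s_{ab}\bar\gamma=\bar\gamma\bar\gamma'.\label{sgam}
\end{equation}
The middle equation is the CF-type restriction in these variables.

Now fix an odd integer $k$ and put $w=e^{-ik(\tau+\sigma)}$. In terms of the superfield $\tilde\lambda=\lambda+\theta\,s_{ab}\lambda+\bar\theta\,s_b\lambda+\theta\bar\theta\,s_bs_{ab}\lambda$, our action is
\begin{equation}
S_k=S_0+i\int d\tau\int_{-\pi}^{\pi}d\sigma\;\frac{\partial}{\partial\bar\theta}\frac{\partial}{\partial\theta}\big[w\,\tilde\lambda\big]
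=S_0+i\int d\tau\int_{-\pi}^{\pi}d\sigma\;w\,s_bs_{ab}\lambda.\label{Sk}
\end{equation}
On the physical strip its Lagrangian density is the local expression
\begin{equation}
{\cal L}_k={\cal L}_0+i\,s_bs_{ab}\big[e^{-ik(\tau+\sigma)}\lambda_+-e^{-ik(\tau-\sigma)}\lambda_-\big].
\end{equation}
By (\ref{alg}), both $s_b$ and $s_{ab}$ annihilate the second term. Thus $s_bS_k=s_{ab}S_k=0$ off shell. Gauge-fixing terms of the form $s_bs_{ab}(\cdots)$ are standard \cite{BTM}. What we have to prove is that this one gives the Kato-Ogawa theory.

Using (\ref{slam}) and $\dot w=w'$, we find
\begin{equation}
w\,s_{ab}\lambda=\partial_\tau(w\bar\gamma)+\partial_\sigma(w\mu\bar\gamma-w\bar\gamma)-\mu\,{\cal D}\bar\gamma,\qquad {\cal D}=2w\,\partial_\sigma+w' .
\end{equation}
Therefore
\begin{equation}
S_k=S_0-i\int d\tau\int_{-\pi}^\pi d\sigma\;s_b\,(b\,\mu),\qquad b={\cal D}\bar\gamma.\label{Sk2}
\end{equation}
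The operator ${\cal D}$ contains no $\tau$-derivative, and
\begin{equation}
{\cal D}\,e^{im\sigma}=i\,(2m-k)\,w\,e^{im\sigma}.\label{Dm}
\end{equation}
Since $k$ is odd, $|2m-k|\ge1$ for all $m$. So ${\cal D}$ is a bijection of the smooth periodic functions at each $\tau$.

The map $(\bar C^0,\bar C^1)\mapsto\bar\gamma$ is also a bijection, because $\bar\gamma(\sigma)+\bar\gamma(-\sigma)=(\lambda_+-\lambda_-)\,\bar C^0$ and $\lambda_+>\lambda_-$. Finally, we relate $b$ to the Kato-Ogawa antighosts by
\begin{equation}
b=h\,\big[-\chi_0+\tfrac12(\lambda_--1)\,\chi_1\big],\quad\mbox{so that}\quad
b(-\sigma)=h\,\big[\chi_0-\tfrac12(\lambda_++1)\,\chi_1\big].
\end{equation}
The sum of these expressions is $-\frac12h(\lambda_+-\lambda_-+2)\chi_1$, with a nowhere vanishing coefficient. Hence $b$ determines an even $\chi_1$ and then an odd $\chi_0$. Using $\mu(-\sigma)=-\lambda_--1$ and (\ref{A01}), we obtain
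\begin{equation}
b(\sigma)\mu(\sigma)+b(-\sigma)\mu(-\sigma)=\chi_0A_0+\chi_1A_1 .
\end{equation}
Thus (\ref{Sk2}) is exactly (\ref{KOa}).

Altogether $\chi=\Lambda\bar C$, where $\Lambda$ is an invertible linear operator that depends on the metric. The auxiliary fields are related by $iN=i\Lambda B+(s_b\Lambda)\bar C$, which is invertible as well. This proves (A).

We add two remarks. First, for even $k$ the function $e^{ik\sigma/2}$ is a zero mode of ${\cal D}$, and the equivalence fails. This includes the $\tau$-independent choice $k=0$. Second, $\Lambda$ is complex, so $s_{ab}$ is a complexified symmetry of $S_{KO}$. It is local in terms of $\bar C^a$, but in terms of $\chi_j$ it involves ${\cal D}^{-1}$.

\section{(Anti-)BRST Charges: Critical Dimension}

In this section we prove (B). The parameters $D$ and $\alpha_0$ are arbitrary unless stated otherwise.

Let $L_m$ be the Virasoro generators of the $X^\mu$. We write $c^m=c_{-m}$, so that $\{c^m,b_n\}=\delta^m_n$. The operator $c^m$ raises the level by $m$, and $b_m$ lowers it by $m$. The Fock space consists of the finite linear combinations of oscillator states. Every infinite sum below has finitely many non-zero terms on each state, so commutators can be computed term by term.

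For odd $k$, let $|k\rangle$ be the ghost state annihilated by $b_m$ for $m>k/2$ and by $c^m$ for $m<k/2$. It has ghost number $N_{gh}=k/2$, and $|-1\rangle$ is the usual ghost vacuum $|\!\downarrow\rangle$. A state of ghost number $g$ has level at least $(g^2-\frac14)/2$.

We use the standard BRST charge and its square \cite{KO,GSW}:
\begin{eqnarray}
&&Q=\sum_mc^m(L_m-\alpha_0\delta_{m,0})-\frac12\sum_{m,n}(m-n):c^mc^nb_{m+n}:\,,\label{Q}\\
&&Q^2=\sum_{m>0}\Delta_m\,c^mc^{-m},\qquad \Delta_m=\frac{D-26}{12}(m^3-m)+2(\alpha_0-1)\,m.\label{Q2}
\end{eqnarray}
We set $L_m^{tot}=\{Q,b_m\}$ and note that
\begin{equation}
\{Q,c^l\}=-\frac12\sum_{m+n=l}(m-n)\,c^mc^n.\label{Qc}
\end{equation}

In the conformal gauge, the solutions of (\ref{Sk2}) depend on $u=\tau+\sigma$:
\[
\gamma=-i\sum_mc^me^{imu},\qquad \bar\gamma=-i\sum_m\bar c^me^{imu},\qquad b\propto\sum_nb_ne^{-inu}.
\]
Up to a constant that can be absorbed in $w$, the relation $b={\cal D}\bar\gamma$ reads
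\begin{equation}
\bar c^m=\frac{b_{k-m}}{k-2m}.\label{cbark}
\end{equation}

It costs nothing to treat a larger family. We call $m+n$ the degree of the entry $(m,n)$ of a matrix. Consider
\begin{equation}
\omega_{mn}=(m-n)\,w_{m+n}+\varepsilon\,(m^3-m)\,\delta_{m+n,0},\label{om}
\end{equation}
with numbers $w_j$ and $\varepsilon$. This is a 2-cocycle of the Witt algebra:
\begin{equation}
(m-n)\,\omega_{m+n,l}+(n-l)\,\omega_{n+l,m}+(l-m)\,\omega_{l+m,n}=0.\label{coc}
\end{equation}
We assume that {\it $\omega$ has a highest degree $k$, and that $k$ is odd}.

Write $\omega=\omega_k+\omega_<$, where $\omega_k$ is the part of degree $k$. It has the inverse $R_k^{mn}=\delta_{m+n,k}/[w_k(n-m)]$. Then
\begin{equation}
R=\sum_{j\ge0}(-R_k\,\omega_<)^jR_k\label{geo}
\end{equation}
is the inverse of $\omega$. The $j$-th term has degree at least $k+j$, so each entry is a finite sum. The matrix $R$ is antisymmetric, and $R^{mn}=0$ for $m+n<k$. We define
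\begin{equation}
J_+=\frac12\sum\omega_{mn}c^mc^n,\qquad J_-=\frac12\sum R^{mn}b_mb_n,\qquad \bar c^m=[c^m,J_-]=\sum_nR^{mn}b_n,\label{J}
\end{equation}
and the anti-BRST charge
\begin{equation}
\bar Q=[Q,J_-]=\sum_m\bar c^mL_m+(\mbox{ghost terms}).\label{Qbar}
\end{equation}
The choice $w_j=\delta_{j,k}$, $\varepsilon=0$ reproduces (\ref{cbark}). We call its charge $\bar Q_k$.

We first derive the Sp(2) algebra. Put $J_0=[J_+,J_-]$. From $[J_+,b_m]=-\sum_n\omega_{mn}c^n$ and $R\omega=\omega R=1$, we get $[J_0,c^m]=c^m$ and $[J_0,b_m]=-b_m$. The ghost Fock space is irreducible, so $J_0-N_{gh}$ is a constant. Each term of $J_+$ contains a $c^m$ with $m<k/2$, and each term of $J_-$ contains a $b_m$ with $m>k/2$. Hence $J_\pm|k\rangle=0$, and
\begin{equation}
J_0=N_{gh}-\frac k2,\qquad [J_0,J_\pm]=\pm2J_\pm,\qquad [J_0,Q]=Q.
\end{equation}
By (\ref{Qc}) and (\ref{coc}),
\begin{equation}
[Q,J_+]=-\frac12\sum(m-n)\,\omega_{m+n,l}\,c^mc^nc^l=0.
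\end{equation}

Next, let $\delta O=[O,J_-]$. This is a derivation with $\delta c^m=\bar c^m$ and $\delta\bar c^m=\delta b_m=0$. The normal-ordering terms in (\ref{Q}) are linear in $c$, so
\begin{equation}
Z\equiv\delta^2Q=-\sum_{m,n}(m-n)\,\bar c^m\bar c^nb_{m+n},\qquad \delta^3Q=0.\label{Z}
\end{equation}
The identity $[J_+,\delta O]=\delta[J_+,O]-[J_0,O]$, applied in turn to $Q$, $\delta Q$ and $\delta^2Q$, gives
\begin{equation}
[J_+,\bar Q]=-Q,\qquad [J_+,Z]=0,\qquad [J_+,\delta^3Q]=3Z.\label{Jp}
\end{equation}
Therefore $Z=0$, and $(Q,\bar Q)$ is an exact Sp(2) doublet for all $D$ and $\alpha_0$.

We can now compute the algebra of the charges. Applying $\delta$ once and twice to $Q^2$ gives
\begin{equation}
\delta(Q^2)=\{Q,\bar Q\},\qquad \delta^2(Q^2)=2\bar Q^2+\{Q,Z\}.\label{dQ2}
\end{equation}
With (\ref{Q2}) and $Z=0$, these become
\begin{equation}
\{Q,\bar Q\}=\sum_{m>0}\Delta_m\,(\bar c^mc^{-m}+c^m\bar c^{-m}),\qquad \bar Q^2=\sum_{m>0}\Delta_m\,\bar c^m\bar c^{-m}.
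\end{equation}
Conversely, (\ref{Jp}) gives $[J_+,\bar Q^2]=-\{Q,\bar Q\}$ and $[J_+,\{Q,\bar Q\}]=-2Q^2$. So if one of the three operators vanishes, all do:
\begin{equation}
\bar Q^2=0\iff\{Q,\bar Q\}=0\iff Q^2=0\iff D=26,\ \alpha_0=1.\label{main}
\end{equation}

The charge $\bar Q$ generates the transformations of Secs.~2 and 3. By (\ref{Qbar}), it acts on $X^\mu$ as $Q$ does, with $\gamma$ replaced by $\bar\gamma$. For the ghosts, define the auxiliary operators $i{\cal B}^l=\{Q,\bar c^l\}$ and $i\bar{\cal B}^l=\{\bar Q,c^l\}$. Applying $\delta$ once and twice to (\ref{Qc}), we obtain
\begin{eqnarray}
i\,({\cal B}^l+\bar{\cal B}^l)&=&-\frac12\sum_{m+n=l}(m-n)\,(\bar c^mc^n+c^m\bar c^n),\label{qCF}\\
\{\bar Q,\bar c^l\}&=&-\frac12\sum_{m+n=l}(m-n)\,\bar c^m\bar c^n.\label{qbb}
\end{eqnarray}
Eqs.~(\ref{Qc}), (\ref{qCF}) and (\ref{qbb}) are the Fourier modes of (\ref{sgam}). In particular, (\ref{qCF}) is the CF-type restriction. With the ordering shown, it is an identity on the whole Fock space.

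It remains to compare the cohomologies. The operator $J_\pm^{\,j}$ shifts the ghost number by $\pm2j$ and raises the level by at most $j|k|$. Since the minimal level grows quadratically with the ghost number, $J_\pm^{\,j}$ annihilates any given state for large $j$. Thus $U=e^{J_+}e^{-J_-}e^{J_+}$ is a well-defined invertible operator. We have
\[
e^{J_+}Qe^{-J_+}=Q,\qquad e^{-J_-}Qe^{J_-}=Q+\bar Q,\qquad e^{J_+}\bar Qe^{-J_+}=\bar Q-Q,
\]
and hence
\begin{equation}
UQU^{-1}=\bar Q,\qquad UJ_0U^{-1}=-J_0 .
\end{equation}
For $D=26$ and $\alpha_0=1$, $U$ therefore maps the $Q$-cohomology at ghost number $g$ isomorphically onto the $\bar Q$-cohomology at ghost number $k-g$. This completes the proof of (B).

We finish with three remarks. First, for $k=-1$ the vacuum $|\!\downarrow\rangle$ is an Sp(2) singlet. For a matter state $|\phi\rangle$ we then have
\begin{equation}
\bar Q\,\big(|\phi\rangle\otimes|\!\downarrow\rangle\big)=\sum_{m\ge0}(L_m-\alpha_0\delta_{m,0})|\phi\rangle\otimes\bar c^m|\!\downarrow\rangle ,
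\end{equation}
where the states $\bar c^m|\!\downarrow\rangle=Uc^m|\!\downarrow\rangle$ are linearly independent. So anti-BRST invariance alone gives all the Virasoro conditions, including the mass-shell condition.

Second, $[L_0^{tot},\bar Q_k]=-k\bar Q_k$. This reflects the explicit $\tau$-dependence of $w$: the charge is conserved in the same sense as the Virasoro generator $L_k^{tot}$.

Third, the family contains a Hermitian charge. Represent the Witt generators by $\ell_m=-z^{m+1}\partial_z$. The cocycle $\omega^{(0)}(x,y)$ with $w_j=\delta_{j,-1}$ is the coefficient of $\ell_{-1}$ in $[x,y]$. Let $f=(1+z)^{-1}$, expanded around $z=0$. Since $[fx,fy]=f^2[x,y]$, the form $\omega(x,y)=\omega^{(0)}(fx,fy)$ is of the type (\ref{om}), with $k=-1$, $\varepsilon=0$ and $w_{-1-j}=(-1)^j(j+1)$ for $j\ge0$. Its inverse is obtained from that of $\omega^{(0)}$ by the substitution $\ell_m\to(1+z)\ell_m=\ell_m+\ell_{m+1}$. This gives
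\begin{equation}
J_-=\sum_{m\ge0}\frac{(b_{-m-1}+b_{-m})\,(b_m+b_{m+1})}{2m+1}.
\end{equation}
Since $b_m^\dagger=b_{-m}$ and $Q^\dagger=Q$, we have $J_-^\dagger=J_-$, and $i\bar Q$ is Hermitian.

\section{Classification of the Charges: Yang-Baxter Equation}

In this section we set $D=26$, $\alpha_0=1$ and prove (C). By an {\it anti-BRST charge} we mean an operator
\begin{equation}
\bar Q=\sum_m\bar c^mL_m+G,\qquad \bar c^m=\sum_nR^{mn}b_n,\label{def}
\end{equation}
that obeys $\bar Q^2=\{Q,\bar Q\}=0$ for all momenta. Here $R$ is any numerical matrix whose degree is bounded below. The operator $G$ has ghost number $-1$ and acts on the ghost Fock space alone, but is otherwise arbitrary. The form (\ref{def}) says that $\bar Q$ acts on $X^\mu$ by a reparametrization whose parameter is linear in the antighost.

We need two elementary facts.

\medskip\noindent
{\it Fact 1. Fix an integer $l$. If $\sum_{m\le n,\;m+n=l}x_nL_mL_n+y\,L_l+y'\delta_{l,0}=0$ for all momenta $P$, with numerical coefficients, then all the coefficients vanish.}

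In terms of the oscillators $a^\mu_m$, we have $L_0=P^2/2+\cdots$ and $L_m=P\cdot a_m+\cdots$ for $m\ne0$, where the dots do not depend on $P$. Only the product of $L_0$ and $L_l$ has degree greater than two in $P$, so its coefficient vanishes. The terms of degree two are then $\sum x_n(P\cdot a_m)(P\cdot a_n)+y\,\delta_{l,0}P^2/2$. For $P^2\neq0$ these are distinct normal-ordered monomials, so their coefficients vanish. The terms of degrees one and zero dispose of the rest.

\medskip\noindent
{\it Fact 2. An operator $G$ on the ghost Fock space that has negative odd ghost number and anticommutes with $Q$ is zero.}

Write $Q=\sum c^mL_m+Q_{gh}$, so that $\{Q,G\}=\sum\{c^m,G\}L_m+\{Q_{gh},G\}$. Take ghost matrix elements and separate the terms by the change in matter level. Fact 1 gives $\{c^m,G\}=0$ for all $m$. Now label a ghost basis state $|S\rangle$ by the set $S$ of occupied modes, that is, of those $m$ with $c^m|S\rangle=0$. If $m\in S$, then $|S\rangle$ lies in the image of $c^m$, and so does $G|S\rangle$. Hence $G|S\rangle$ contains only states $|S'\rangle$ with $S'\supseteq S$. Their ghost number is at least that of $|S\rangle$, so $G=0$.

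\medskip
Let $\bar Q$ be an anti-BRST charge. The only part of $\{Q,\bar Q\}$ that is quadratic in the $L$'s is
\[
\sum_{m,n}\big(c^m\bar c^nL_mL_n+\bar c^nc^mL_nL_m\big).
\]
Take ghost matrix elements, fix $m+n=l$, and move the $L$ with the larger index to the right. This produces only finitely many commutator terms, because $c^m$ and $\bar c^m$ annihilate a given state for $m\ll0$. The coefficient of $L_mL_n$ is $R^{mn}+R^{nm}$ for $m<n$, and $R^{mm}$ for $m=n$. By Fact 1, $R$ is antisymmetric.

We may therefore define $J_-$ by (\ref{J}). The difference $\bar Q-[Q,J_-]$ acts on the ghosts alone and anticommutes with $Q$. By Fact 2,
\begin{equation}
\bar Q=[Q,J_-].\label{uniq}
\end{equation}

Conversely, for any antisymmetric $R$ the operator (\ref{uniq}) has the form (\ref{def}) and anticommutes with $Q$. Eqs.~(\ref{Z}) and (\ref{dQ2}) did not use the invertibility of $R$, and they give $2\bar Q^2=-\{Q,Z\}$. By Fact 2, $\bar Q^2=0$ if and only if $Z=0$. Since $Z=-\sum T^{ijl}b_ib_jb_l$, with $T$ as below, this condition is
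\begin{equation}
T^{ijl}+T^{jli}+T^{lij}=0,\qquad T^{ijl}=\sum_{m+n=l}(m-n)\,R^{mi}R^{nj}.\label{YB}
\end{equation}
This is the classical Yang-Baxter equation on the Witt algebra. We have proved that {\it $R\mapsto[Q,J_-]$ is a bijection from the antisymmetric solutions of (\ref{YB}), of degree bounded below, onto the anti-BRST charges.} Every such charge obeys (\ref{qCF}) and (\ref{qbb}), whose derivation needed only $Z=0$.

We now find the homogeneous solutions. Let $R^{mn}=r_m\delta_{m+n,k}$ be non-zero, where $k$ is any integer and $r_{k-m}=-r_m$. Eq.~(\ref{YB}) becomes
\begin{equation}
(m-n)\,r_mr_n+(n-t)\,r_nr_t+(t-m)\,r_tr_m=0\qquad\mbox{for }m+n+t=k.\label{hom}
\end{equation}
Let $\Sigma=\{m:r_m\ne0\}$. It is invariant under $m\to k-m$ and does not contain $k/2$. If $m\ne n$ lie in $\Sigma$, then (\ref{hom}) forces $t\in\Sigma$, and so $m+n\in\Sigma$. Taking $n=k-m$ shows that $k$ and $0$ lie in $\Sigma$. In particular, $k\ne0$. One possibility is $\Sigma=\{0,k\}$, which solves (\ref{hom}).

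Otherwise $\Sigma$ contains some $m_0\ne0,k$, and we claim that it is a subgroup of $\mathbb Z$. For $m\in\Sigma$ with $m\ne k$, we have $m+k\in\Sigma$ and hence $-m\in\Sigma$. So $\Sigma$ contains the distinct elements $-m_0$ and $m_0-k$, and also their sum $-k$. Thus $\Sigma=-\Sigma$. Moreover, $\Sigma$ contains non-zero elements of two different absolute values: $k$ and $m_0$, or $k$ and $2k=k-m_0$ if $m_0=-k$. Given a non-zero $m\in\Sigma$, we can therefore choose $n\in\Sigma$ with $n\ne0,\pm m$. Then $2m=(m+n)+(m-n)\in\Sigma$. This proves the claim.

Hence $\Sigma=d\,\mathbb Z$ for a positive integer $d$, and $k/d$ is odd because $k/2\notin\Sigma$. Setting $n=0$ in (\ref{hom}) gives $(k-2m)\,r_m=k\,r_0$ on $\Sigma$. These values do solve (\ref{hom}), since $(m-n)(k-2t)$ sums to zero over cyclic permutations. Up to a constant factor, the non-zero homogeneous solutions are therefore
\begin{equation}
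J_-=b_0b_k\quad(k\ne0),\qquad\qquad J_-=\sum_{m\in d\mathbb Z,\;m>k/2}\frac{b_{k-m}b_m}{2m-k}\quad(k/d\ \mbox{odd}).\label{list}
\end{equation}

This list also constrains the general solution. Indeed, the lowest-degree part of any non-zero solution of (\ref{YB}) is itself a solution, so it appears in (\ref{list}). Two consequences follow.
\begin{itemize}
\item[(i)] {\it No non-zero anti-BRST charge commutes with the Hamiltonian $L_0^{tot}$.} Such a charge would have $R$ of degree zero, which does not occur.
\item[(ii)] {\it No non-zero anti-BRST charge is local in $b$.} Here local means that $\bar\gamma$ is a differential operator acting on $b$, whose coefficients are Laurent series in $e^{iu}$ with finitely many negative powers. Each $R^{m,k-m}$ would then be a polynomial in $m$. But in (\ref{list}) the entries $r_m$ tend to zero as $m\to\infty$.
\end{itemize}

Finally, suppose that $R$ has an inverse $\omega$ whose degree is bounded above. In this case the $\bar c^m$ generate all the antighost modes, as a true counterpart of the ghost should. Contracting (\ref{YB}) with three factors of $\omega$ gives (\ref{coc}). By the Gelfand-Fuks theorem \cite{GF}, every antisymmetric solution of (\ref{coc}) has the form (\ref{om}). It remains to show that the highest degree $j$ of $\omega$ is odd.

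Suppose that $j$ is even. Let $I=\{m:\omega_{m,j-m}=0\}$, and let $I'$ be its complement. If $j\ne0$, then $I=\{j/2\}$. If $j=0$, then $I$ is the set of integer zeros of a non-zero odd polynomial of degree at most three. In both cases $I$ has an odd number of elements and is invariant under $m\to j-m$. The block $\omega_{I'I'}$ has an inverse $R'$, given by a series like (\ref{geo}). The finite matrix
\[
\omega_{II}-\omega_{II'}R'\omega_{I'I}
\]
is antisymmetric and of odd size, so it has a null vector $x$. Then $y=(x,-R'\omega_{I'I}x)$ is non-zero, has $y^m=0$ for $m\ll0$, and obeys $\omega y=0$. This contradicts $R\omega=1$. So $j$ is odd, and {\it the anti-BRST charges with invertible $R$ are exactly those of Sec.~4.} This completes the proof of (C).

We conclude the section with two remarks on earlier work. First, the generator of Siegel and Zwiebach \cite{SZ} is $J_-=\sum_{m>0}b_{-m}b_m/2m$, the degree-zero analogue of the second entry in (\ref{list}). For it, (\ref{hom}) fails on the triples $(m,-m,0)$. One finds $Z=2J_-b_0$ and $\bar Q^2=-\bar Q\,b_0-J_-L_0^{tot}$. This vanishes on states with $b_0=L_0^{tot}=0$, but not identically. Passing to odd degree removes this defect.

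Second, the algebraic ingredients have classical origins. The commutator of a differential with contraction by a Poisson bivector is the Koszul-Brylinski operator \cite{KB}. The relation between Yang-Baxter solutions, Lie bialgebras and 2-cocycles goes back to Drinfeld \cite{Dr}, and its formulation by anticommuting differentials is given in \cite{KS}. The finite-rank solution $b_0b_k$ is well known; see \cite{NT} for Lie bialgebra structures on Witt-type algebras. Odd-degree cocycles serve as symplectic forms on nilpotent quotients of the positive Witt algebra in \cite{BTa}.

\section{Conclusions}

We have realized the (anti-)BRST transformations and CF-type restrictions of \cite{Malik,TRM} in a single conformal-gauge theory. The action (\ref{Sk}) has both symmetries and is the Kato-Ogawa action in other variables. Its two charges act on the ordinary Fock space, where the CF-type restriction is the operator identity (\ref{qCF}). Eq.~(\ref{main}) gives the derivation of $D=26$ and $\alpha_0=1$ from anti-BRST nilpotency that was asked for in \cite{TRM}. It also shows that the anticommutativity of the two charges alone forces the same values.

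Our charges depend explicitly on $\tau$ and are non-local in the Kato-Ogawa antighost. Sec.~5 shows that neither feature can be avoided within the class (\ref{def}). That class does not include parameters that are non-linear in the ghosts or that depend on $X^\mu$. Within the class, we have reduced the inhomogeneous non-invertible charges to the equation (\ref{YB}), but have not listed them.

Several questions remain open. We have given a local Lagrangian for the charges $\bar Q_k$, while the Hermitian charge has been constructed only as an operator. It would also be interesting to extend the construction to the superstring, and to study its compatibility with string interactions.

\end{document}
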